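# Cut Elimination for First-order Logic in Deep Inference: Polynomial with Choice, Non-elementary without

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cost of eliminating cuts from deep inference proofs in first-order logic (without equality). If Hilbert's ε-terms are admitted, through two rules that change only terms and quantifiers, then cut, cocontraction and coweakening can all be eliminated in polynomial time for every fixed number of predicate symbols. For arbitrary signatures, cut can be eliminated in quasipolynomial time. Without ε-terms, eliminating a single atomic cut can cost a tower of exponentials, even if every other rule of the symmetric system is kept. It follows that (a) the quasipolynomial normalisation of propositional deep inference has no elementary counterpart for ordinary first-order proofs, and (b) negation gives a non-elementary speed-up over the first-order monotone sequent calculus with cut.

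## I. Introduction

Cut elimination has been the central theorem of proof theory since Gentzen [14]. In first-order logic it is also very expensive. Statman [26] and Orevkov [22] showed that no tower of exponentials of fixed height bounds the size of a cut-free sequent proof, or of a Herbrand disjunction, in terms of the size of a proof with cuts.

This affects every attempt to find good normal forms for first-order proofs. Hughes, Straßburger and Wu [20] identified first-order combinatorial proofs [19] with decomposed proofs in a deep inference system $\mathsf{KS1}$, and proposed composition and normalisation as the next problem. But a Herbrand disjunction can be read off a combinatorial proof at elementary cost. Any normalisation procedure that ends in combinatorial proofs is therefore non-elementary.

Deep inference allows a finer question. It splits Gentzen's cut into several independent rules: an atomic cut, cocontraction, coweakening, and rules for the quantifiers [8]. Only the first of these makes dual atoms meet, and a proof is called *cut-free* if it avoids that rule [10]. In propositional logic this pays off. Jeřábek [21], building on Atserias, Galesi and Pudlák [3], showed that cuts can be eliminated in quasipolynomial time. Bruscoli, Guglielmi, Gundersen and Parigot [10] gave a direct procedure based on atomic flows [15]. Does anything of this kind hold for first-order logic?

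Several cut-free first-order systems are known to be non-elementarily more efficient than the cut-free sequent calculus. Aguilera and Baaz [1] showed this for quantifier shifts, Baaz and Lolić [5] for the ε-calculus, and Allett [2] for a deep inference system with ε-terms (see also the overview [4]). These results concern particular families of formulas. They do not bound the cost of removing the cuts from an arbitrary proof.

In this paper we show that the answer depends on the availability of choice.

With ε-terms, first-order cut elimination reduces in polynomial time to propositional cut elimination for a formula that has one variable for each predicate symbol. For a fixed number of predicate symbols it is therefore polynomial. The target is a new system $\mathsf{KS1}^\varepsilon$ whose only structural rules are identity, weakening and contraction. We know of no earlier elementary bound of this kind. The key step is to define, by choice, a formula for which cut is derivable up to a side formula. This was suggested by Diaconescu's derivation of excluded middle from choice [13], in Bell's version for ε-terms [6]. In higher-order logic, choice is known to simulate cut [7], but there the cut formula is supplied by a predicate quantifier.

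Without ε-terms, cut elimination is non-elementary, even if we keep cocontraction, coweakening and all quantifier rules. The method of Statman and Orevkov does not apply here, since proofs in this system need not yield Herbrand disjunctions of elementary size. Instead we construct a semantics in which every rule except cut is approximately sound, and a finite comprehension principle fails. Its closure operator comes from Razborov's approximation method [24], in the probabilistic form of Rossman [25]. Its levels resemble the asymmetric interpretations used for non-classical theories of truth, where the lack of a conditional is known to cost proof-theoretic strength [16].

**Outline:** Sections II and III fix the language and the proof systems, and Section IV states the results. Sections V and VI contain the constructions for the upper bound, and Sections VII and VIII those for the lower bound. Section IX puts them together.

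## II. Preliminaries: First-order Logic

### A. Terms and Formulas

We use the language of [20]. Every predicate symbol $p$ has a dual $\bar p$, and we count the two as one symbol. A ***literal*** has the form $p(\vec t\,)$ or $\bar p(\vec t\,)$. ***Formulas*** are built from literals and the units $\mathsf t,\mathsf f$ by $\wedge,\vee,\exists,\forall$. Negation $\bar A$ is defined by De Morgan's laws, and $A\Rightarrow B$ abbreviates $\bar A\vee B$.

Formulas are identified up to renaming of bound variables, and substitution $A[x/t]$ avoids capture. A ***sentence*** is a formula without free variables. The ***size*** $|\cdot|$ of a formula or proof counts all its symbols, including those inside terms.

The ***skeleton*** $A^\circ$ is the propositional formula obtained from $A$ by deleting all quantifiers and all arguments of predicate symbols.

### B. ε-Terms

In systems with ε-rules we extend the terms. For a formula $A$ and a tuple $\vec x$ of $m$ distinct variables, $\varepsilon\vec x.A$ is an $m$-tuple of terms in which $\vec x$ is bound. It denotes a chosen tuple satisfying $A$ if there is one, and a default tuple otherwise.

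For $m=1$ this is Hilbert's ε-term [18]. Tuples can be expanded into nested ε-terms. When arities are bounded, this changes the size of the proofs constructed below only by a constant factor.

The conclusions of the proofs in our theorems are always sentences without ε-terms.

## III. First-order Deep Inference Systems

We write rules as rewrite rules $P\to C$. A ***step*** leads from $S\{P\}$ to $S\{C\}$, where the context $S\{\cdot\}$ may bind variables of $P$ and $C$. A ***derivation*** is a sequence of steps, also written with $\to$. A ***proof*** of $A$ is a derivation from $\mathsf t$ to $A$.

We use the following rules, where $a$ is a literal:

$$
\begin{array}{ll@{\qquad}ll}
\mathsf{ai}{\downarrow}: & \mathsf t\to a\vee\bar a & \mathsf{ai}{\uparrow}: & a\wedge\bar a\to\mathsf f\\
\mathsf w{\downarrow}: & \mathsf f\to A & \mathsf w{\uparrow}: & A\to\mathsf t\\
\mathsf c{\downarrow}: & A\vee A\to A & \mathsf c{\uparrow}: & A\to A\wedge A\\
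\exists: & A[x/t]\to\exists x.A & \forall: & \forall x.A\to A[x/t]\\
\mathsf s: & A\wedge(B\vee C)\to(A\wedge B)\vee C & \mathsf d: & \forall x.(A\wedge B)\to(\forall x.A)\wedge(\forall x.B)\\
\varepsilon_\forall: & A[\vec x/\varepsilon\vec x.\bar A]\to\forall\vec x.A & \varepsilon_\exists: & \exists\vec x.A\to A[\vec x/\varepsilon\vec x.A]
\end{array}
$$

The first three rows are *identity* and *cut*, *weakening* and *coweakening*, *contraction* and *cocontraction*. The rule $\mathsf s$ is *switch*.

There is also a rule $=$, which applies one equation in either direction. The equations are associativity and commutativity of $\wedge$ and $\vee$, the unit laws $A\vee\mathsf f=A$ and $A\wedge\mathsf t=A$, and, for $x$ not free in $B$,

$$\forall x.(A\vee B)=(\forall x.A)\vee B,\qquad \exists x.(A\wedge B)=(\exists x.A)\wedge B,\qquad \forall x.B=B,\qquad \exists x.B=B.$$

We often leave $=$-steps implicit.

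**Definition 1.** We consider four systems:

$$
\begin{aligned}
\mathsf{KQ}&=\{=,\ \mathsf s,\ \mathsf{ai}{\downarrow},\ \mathsf w{\downarrow},\ \mathsf c{\downarrow},\ \exists,\ \forall,\ \mathsf d\}, &
\mathsf{KS1}^\varepsilon&=\mathsf{KQ}+\varepsilon_\forall+\varepsilon_\exists,\\
\mathsf{KS1}^+&=\mathsf{KQ}+\mathsf w{\uparrow}+\mathsf c{\uparrow}, &
\mathsf{SKS1}&=\mathsf{KS1}^++\mathsf{ai}{\uparrow}.
\end{aligned}
$$

A derivation is ***cut-free*** if it does not use $\mathsf{ai}{\uparrow}$.

All rules are sound. System $\mathsf{SKS1}$ is a presentation of Brünnler's symmetric system [8], and every rule of the system $\mathsf{KS1}$ of [20] is derivable in $\mathsf{KQ}$. We write $\mathsf{KS}$ and $\mathsf{SKS}$ for the propositional fragments of $\mathsf{KQ}$ and $\mathsf{SKS1}$. They are polynomially equivalent to the usual systems of these names [9].

The next two lemmas are standard [8], [10], [21]. We include the derivations in order to record which rules they use.

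**Lemma 2.** *The following can be constructed in polynomial time:*

1. *a derivation $\mathsf t\to A\vee\bar A$ in $\mathsf{KQ}$;*
2. *derivations $A\wedge\bar A\to\mathsf f$ and $A\to A\wedge A$ in $\mathsf{KQ}+\mathsf{ai}{\uparrow}$;*
3. *a proof of $A$ in $\mathsf{KQ}+\mathsf{ai}{\uparrow}$, given a tree-like sequent proof of $A$ with cuts.*

*Proof.* For (1), the inductive cases are

$$\mathsf t\to(A\vee\bar A)\wedge(B\vee\bar B)\to(A\wedge B)\vee\bar A\vee\bar B,$$

$$\mathsf t\to\forall x.(A\vee\bar A)\to\forall x.(A\vee\exists x.\bar A)=(\forall x.A)\vee\exists x.\bar A.$$

The dual derivations give $A\wedge\bar A\to\mathsf f$. Taking $B=A$ in the first line and contracting gives $\mathsf t\to\bar A\vee(A\wedge A)$. Hence $A\to(A\wedge\bar A)\vee(A\wedge A)\to A\wedge A$.

For (3), use the usual rule-by-rule translation [8], [20, §VII], with (2) for the cuts. ∎

For a sentence $X$, let $\langle X\rangle$ be the auxiliary rule $X\to\mathsf f$.

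**Lemma 3.** *Let $\mathsf S$ be a system containing $\mathsf{KQ}$. A proof of $A$ in $\mathsf S+\langle X\rangle$ can be turned in polynomial time into a proof of $A\vee X$ in $\mathsf S$.*

*Proof.* By induction on the context, $\mathsf{KQ}$ derives $S\{X\}\to S\{\mathsf f\}\vee X$. The disjunct $X$ passes through $\vee$ and $\forall$ by $=$, through $\wedge$ by $\mathsf s$, and through $\exists$ by

$$\exists x.(B\vee X)\to\exists x.((\exists x.B)\vee X)=(\exists x.B)\vee X.$$

Now start with $\mathsf t\to\mathsf t\vee X$ and run the given proof in the left disjunct. Replace each use of $\langle X\rangle$ by the derivation above, followed by a contraction on $X$. ∎

We need two results about propositional proofs.

**Theorem 4.**

1. ([12, §3]) *For a tautology of size $n$ with $k$ variables, a $\mathsf{KS}$ proof can be constructed in time $(2^kn)^{O(1)}$.*
2. ([21], [10]) *An $\mathsf{SKS}$ proof of size $n$ can be turned into a cut-free $\mathsf{SKS}$ proof of the same formula in time $n^{O(\log n)}$.*

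## IV. Main Results

Our first result is the upper bound.

**Theorem 5.** *Let $\Phi$ be an $\mathsf{SKS1}$ proof of size $n$ of a sentence $F$ with $k$ predicate symbols. From $\Phi$ one can compute*

1. *a proof of $F$ in $\mathsf{KS1}^\varepsilon$, in time $(2^kn)^{O(1)}$;*
2. *a proof of $F$ in $\mathsf{KS1}^\varepsilon+\mathsf c{\uparrow}$, in time $n^{O(\log n)}$.*

By Lemma 2, the same bounds hold if $\Phi$ is a tree-like sequent proof with arbitrary cuts. Neither bound depends on the quantifier depth of the cut formulas.

Bounding $k$ is a mild restriction, since arities and function symbols are unrestricted. Replacing each atom $q(\vec t\,)$ by $P(f_q(\vec t\,))$, with fresh symbols $P$ and $f_q$, gives $k=1$. This replacement maps proofs to proofs and, in the absence of equality, does not affect validity.

The skeleton of a $\mathsf{KS1}^\varepsilon$ proof is a $\mathsf{KS}$ proof, so its atomic flow consists only of identities, weakenings and contractions. There is no conflict with [22], [26]. The system has rules that remove quantifiers, so it lacks Gentzen's subformula property, and its proofs need not yield small Herbrand disjunctions.

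Theorem 5 follows from a reduction to the propositional case.

**Theorem 6.** *Let $\Phi$ be an $\mathsf{SKS1}$ proof of a sentence $F$, and let $\Psi$ be a cut-free $\mathsf{SKS}$ proof of $F^\circ$. In time polynomial in $|\Phi|+|\Psi|$ one can compute a proof of $F$ in $\mathsf{KS1}^\varepsilon+\mathsf c{\uparrow}$. It uses $\mathsf c{\uparrow}$ only if $\Psi$ does.*

Our second result shows that the ε-rules are essential. Put $\mathrm{tow}(1)=1$ and $\mathrm{tow}(n+1)=2^{\mathrm{tow}(n)}$.

**Theorem 7.** *There are sentences $F_n$ $(n\ge2)$ of size $O(n)$, over a fixed finite signature, such that:*

1. *$F_n$ has a proof of size $2^{O(n)}$ in $\mathsf{KQ}+\mathsf{ai}{\uparrow}$ with exactly one cut;*
2. *every proof of $F_n$ in $\mathsf{KS1}^+$ has at least $(\mathrm{tow}(n-1)-1)/16$ steps.*

The lower bound counts steps only, and holds however large the formulas in the proof are. Together, Theorems 5 and 7 give:

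**Corollary 8.** *No elementary function bounds the size of the shortest $\mathsf{KS1}^+$ proof of a sentence in terms of the size of its shortest $\mathsf{KS1}^\varepsilon$ proof.*

The lower bound can also be stated without deep inference. Let $\mathsf{MLK1}$ be Gentzen's two-sided calculus $\mathsf{LK}$, *with cut*, restricted to formulas without negation and implication. By cut elimination, it proves every valid sequent of such formulas. Its propositional fragment simulates $\mathsf{LK}$ on these sequents quasipolynomially [3], and even polynomially [11].

**Corollary 9.** *There are negation-free sequents of size $O(n)$ with $\mathsf{LK}$ proofs of size $2^{O(n)}$, all of whose $\mathsf{MLK1}$ proofs, tree-like or dag-like, have size $\Omega(\mathrm{tow}(n-2))$.*

## V. Choice and Negation

For a predicate symbol $p$ of arity $m$, let

$$\Delta_p=(\forall\vec y.\,p(\vec y))\vee(\forall\vec y.\,\bar p(\vec y)).$$

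This sentence says that $p$ is constant. We show that any non-constant predicate can be used to simulate cuts. If all predicates are constant, then $F$ reduces to its skeleton.

In Subsections A and B we fix $p$ with $m\ge1$, and $u,v,y$ stand for $m$-tuples. All derivations there are in the system

$$\mathsf S_p=\mathsf{KS1}^\varepsilon+\mathsf w{\uparrow}+\langle\Delta_p\rangle.$$

### A. A Formula for which Cut is Derivable

Put $\mathbf 0=\varepsilon y.\bar p(y)$ and $\mathbf 1=\varepsilon y.p(y)$. By $\varepsilon_\forall$, weakening and $\langle\Delta_p\rangle$, we have

$$p(\mathbf 0)\to\mathsf f\qquad\text{and}\qquad\bar p(\mathbf 1)\to\mathsf f.\tag{1}$$

Next define

$$B(u,v,y)=(p(y)\vee p(u))\wedge(\bar p(y)\vee p(v)),\qquad r(u,v)=\varepsilon y.\overline{B(u,v,y)}.$$

The rule $\varepsilon_\forall$ leads from $B(u,v,r(u,v))$ to $\forall y.B(u,v,y)$. Instantiate $y$ with $\mathbf 0$, coweaken the second conjunct, and use (1). This yields $p(u)$. Instantiating with $\mathbf 1$ and coweakening the first conjunct yields $p(v)$. Thus

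$$B(u,v,r(u,v))\to p(u)\qquad\text{and}\qquad B(u,v,r(u,v))\to p(v).\tag{2}$$

Finally put

$$g(u)=r(u,\mathbf 0),\qquad h(u)=r(\mathbf 0,u),\qquad Q(u)=\bar p(g(u))\vee p(h(u)).$$

By (1) and (2),

$$B(u,\mathbf 0,g(u))\to\mathsf f\qquad\text{and}\qquad B(\mathbf 0,u,h(u))\to\mathsf f.\tag{3}$$

**Lemma 10.** *System $\mathsf S_p$ derives $\mathsf t\to Q(\mathbf 0)$, $\ \mathsf t\to\bar Q(\mathbf 1)$, and $Q(u)\wedge\bar Q(u)\to\mathsf f$.*

*Proof.* The tuples $g(\mathbf 0)$ and $h(\mathbf 0)$ are both $r(\mathbf 0,\mathbf 0)$. So $Q(\mathbf 0)$ is obtained by one identity.

For the second claim, identity and (1) give $\mathsf t\to p(\mathbf 1)$. By weakening and (3),

$$p(\mathbf 1)\wedge\bar p(g(\mathbf 1))\to B(\mathbf 1,\mathbf 0,g(\mathbf 1))\to\mathsf f,\qquad p(\mathbf 1)\wedge p(h(\mathbf 1))\to B(\mathbf 0,\mathbf 1,h(\mathbf 1))\to\mathsf f.$$

Using the first of these after a switch, we get

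$$\mathsf t\to p(\mathbf 1)\wedge\bigl(\bar p(g(\mathbf 1))\vee p(g(\mathbf 1))\bigr)\to p(g(\mathbf 1)).$$

The second gives $\mathsf t\to\bar p(h(\mathbf 1))$ in the same way. The conjunction of these two conclusions is $\bar Q(\mathbf 1)$, and $\mathsf t=\mathsf t\wedge\mathsf t$.

For the third claim, two switches give

$$Q(u)\wedge\bar Q(u)\to\bigl(p(g(u))\wedge\bar p(g(u))\bigr)\vee\bigl(p(h(u))\wedge\bar p(h(u))\bigr).$$

Weakening turns the two disjuncts into $B(u,\mathbf 0,g(u))$ and $B(\mathbf 0,u,h(u))$, and (3) applies. ∎

### B. Encoding the Predicates

We now express every predicate symbol $q$, including $p$ itself, through $Q$. Define

$$H_q(\vec x,u)=(Q(u)\wedge q(\vec x))\vee(\bar Q(u)\wedge\bar q(\vec x)),\qquad\chi_q(\vec x)=\varepsilon u.H_q(\vec x,u).$$

Let $A^*$ result from $A$ by replacing each $q(\vec t\,)$ with $Q(\chi_q(\vec t\,))$, and each $\bar q(\vec t\,)$ with $\bar Q(\chi_q(\vec t\,))$.

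**Lemma 11.** *System $\mathsf S_p$ derives $a^*\to a$ for every ε-free literal $a$.*

*Proof.* Write $q$ for $q(\vec t\,)$ and $\chi$ for $\chi_q(\vec t\,)$. By Lemma 10, weakening, $\exists$, contraction and $\varepsilon_\exists$,

$$
\begin{aligned}
\mathsf t&\to q\vee\bar q\to(Q(\mathbf 0)\wedge q)\vee(\bar Q(\mathbf 1)\wedge\bar q)\\
&\to H_q(\vec t,\mathbf 0)\vee H_q(\vec t,\mathbf 1)\to\exists u.H_q(\vec t,u)\to H_q(\vec t,\chi).
\end{aligned}
$$

Coweakening gives $H_q(\vec t,\chi)\to\bar Q(\chi)\vee q$. Hence, using Lemma 10 in the last step,

$$Q(\chi)\to Q(\chi)\wedge(\bar Q(\chi)\vee q)\to(Q(\chi)\wedge\bar Q(\chi))\vee q\to q.$$

Symmetrically, $H_q(\vec t,\chi)\to Q(\chi)\vee\bar q$ gives $\bar Q(\chi)\to\bar q$. ∎

**Lemma 12.** *Let $\Phi$ be an $\mathsf{SKS1}$ proof of a sentence $F$, and let $p$ have arity $m\ge0$. A proof of $F\vee\Delta_p$ in $\mathsf{KS1}^\varepsilon+\mathsf w{\uparrow}$ can be computed in time polynomial in $|\Phi|+m$.*

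*Proof.* If $m=0$, use identity and weakening. Otherwise, first remove $\mathsf c{\uparrow}$ from $\Phi$ by Lemma 2, and then apply $*$ to every line.

The map $*$ commutes with negation and with substitution of terms, and it introduces no free variables. So every step other than identity and cut remains an instance of the same rule. An identity becomes $\mathsf t\to Q(\chi)\vee\bar Q(\chi)$, which is derivable by Lemma 2. A cut becomes $Q(\chi)\wedge\bar Q(\chi)\to\mathsf f$, which is derivable by Lemma 10.

This gives a proof of $F^*$ in $\mathsf S_p$. Applying Lemma 11 to each literal of $F$ extends it to a proof of $F$. Lemma 3 then gives a proof of $F\vee\Delta_p$.

The definitions of $\mathbf 0,\mathbf 1,r,Q,\chi_q$ are nested to a fixed depth. Hence $a^*$ and the derivations of Lemmas 10 and 11 have size polynomial in $m+|a|$, and the whole construction takes polynomial time. ∎

### C. Constant Predicates

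**Lemma 13.** *Theorem 6 holds if the resulting proof is also allowed to use $\mathsf w{\uparrow}$.*

*Proof.* Regard the variables of $\Psi$ that do not occur in $F^\circ$ as nullary predicate symbols. Throughout $\Psi$, replace each $p$ by $\forall\vec y.p(\vec y)$ and each $\bar p$ by $\forall\vec y.\bar p(\vec y)$.

Since $\Psi$ is cut-free, every step except identity remains an instance of the same rule. An identity becomes $\mathsf t\to\Delta_p$. We derive this by Lemma 12, followed by $\langle F\rangle$.

The last line has the propositional structure of $F$, with a sentence $\forall\vec y.q(\vec y)$ wherever $F$ has a literal $q(\vec s\,)$, of either polarity. Insert the quantifiers of $F$ as vacuous quantifiers, using $=$. Then use $\forall$ to turn each $\forall\vec y.q(\vec y)$ into $q(\vec s\,)$.

We now have a proof of $F$ that uses $\langle F\rangle$. Lemma 3 turns it into a proof of $F\vee F$, and we contract. No cocontraction has been added. ∎

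## VI. Removing Coweakening

In propositional logic, coweakening is removed by permuting it upwards. This fails at the ε-rules, because an ε-term mentions the formula that is to be discarded. Instead we let the conclusion absorb the discarded literals.

**Lemma 14.** *Let $\mathsf S$ be $\mathsf{KS1}^\varepsilon$ or $\mathsf{KS1}^\varepsilon+\mathsf c{\uparrow}$. A proof of an ε-free sentence $F$ in $\mathsf S+\mathsf w{\uparrow}$ can be turned in polynomial time into a proof of $F$ in $\mathsf S$.*

*Proof.* Suppose that a predicate symbol occurs in the proof, but one of its polarities, say $\bar q$, does not occur in $F$. Replace every $q(\vec t\,)$ by $\mathsf f$ and every $\bar q(\vec t\,)$ by $\mathsf t$, also inside ε-terms. Identities on $q$ become $=$-steps, and all other steps remain correct. Do this for all such symbols, and restore $F$ by weakenings at the end. Now every predicate symbol that occurs in a coweakened formula occurs in $F$ with both polarities.

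By Lemma 3 and one contraction, it suffices to derive these coweakenings in $\mathsf S+\langle F\rangle$. Any formula without literals reduces to $\mathsf t$ by $\mathsf w{\downarrow}$, $\mathsf c{\downarrow}$ and $=$, so we only need $a\to\mathsf t$ for literals $a$. Moreover,

$$a=a\wedge(\mathsf f\vee\mathsf t)\to(a\wedge\mathsf f)\vee\mathsf t.$$

It is therefore enough to derive $q(\vec t\,)\wedge\mathsf f\to\mathsf f$, where $q$ has either polarity.

First consider the sentence $X=(\forall\vec x.q(\vec x))\wedge\mathsf f$. For every $C$, weakening gives $X\to X\vee C$, and also $X\to X\wedge C$, via $\mathsf f\to\mathsf f\wedge C$. Vacuous quantifiers can be added by $=$. Hence $X\to S\{X\}$ for every context. Choosing $S$ with $F=S\{q(\vec s\,)\}$, we obtain

$$(\forall\vec x.q(\vec x))\wedge\mathsf f\to S\{X\}\to S\{q(\vec s\,)\wedge\mathsf t\}=F\to\mathsf f.\tag{4}$$

The same holds for $\bar q$.

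Next, by weakening, two switches, weakening again, and contraction,

$$(B\vee C)\wedge\mathsf f\to(B\vee C)\wedge\mathsf f\wedge\mathsf f\to(B\wedge\mathsf f)\vee(C\wedge\mathsf f)\to C\wedge B\wedge\mathsf f.\tag{5}$$

Now put $\vec e=\varepsilon\vec x.(q(\vec x)\vee\bar q(\vec x))$. Then

$$
\begin{aligned}
q(\vec t\,)\wedge\mathsf f&\to(q(\vec e\,)\vee\bar q(\vec e\,))\wedge\mathsf f&&\text{by }\mathsf w{\downarrow},\ \exists,\ \varepsilon_\exists\\
&\to\bar q(\vec e\,)\wedge q(\vec e\,)\wedge\mathsf f&&\text{by (5)}\\
&\to\bigl(\forall\vec x.(\bar q(\vec x)\wedge q(\vec x))\bigr)\wedge\mathsf f&&\text{by }\varepsilon_\forall\\
&\to(\forall\vec x.\bar q(\vec x))\wedge(\forall\vec x.q(\vec x))\wedge\mathsf f&&\text{by }\mathsf d\\
&\to\mathsf f&&\text{by (4), twice.}
\end{aligned}
$$

All these derivations have polynomial size. ∎

## VII. Short Proofs with One Cut

We turn to the lower bound. The sentence $F_n$ will say that the values of a predicate $p$ on the first $\mathrm{tow}(n)$ numbers are recorded by some finite set.

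The signature has a constant $0$, unary function symbols $s,a,b$, a binary function symbol $\cup$, and predicate symbols $p$ (unary), $\in$ and $D$ (binary), and $E$ (ternary). Let $\Theta$ be the conjunction of the universal closures of

$$
\begin{array}{l@{\qquad}l}
E(x,0,sx), & E(x,y,z)\wedge E(z,y,w)\Rightarrow E(x,sy,w),\\
D(0,0), & D(\alpha,x)\Rightarrow D(\alpha\cup ax,sx)\wedge D(\alpha\cup bx,sx),\\
i\notin0, & i\in\alpha\cup\beta\Rightarrow i\in\alpha\vee i\in\beta,
\end{array}
$$

and of $q(\vec x)\vee\bar q(\vec x)$ for each of the three predicate symbols $q$ other than $p$. The axioms for $E$ are Orevkov's [22].

The symbol $p$ does not occur in $\Theta$, and $\Theta$ is true in the following structure $\mathcal M$ on $\mathbb N$.

- The symbols $0$ and $s$ are zero and successor, and $E(x,y,z)$ means $z=x+2^y$.
- Numbers code finite sets by their binary digits, which interprets $\in$ and $\cup$.
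- The terms $aj$ and $bj$ denote the sets $\{2j\}$ and $\{2j+1\}$.
- $D(\alpha,x)$ means that for each $j<x$, the set $\alpha$ contains $2j$ or $2j+1$.

We think of $2j$ as a name for the literal $p(j)$, and of $2j+1$ as a name for $\bar p(j)$. The formula $G(\alpha)$ below says that all literals named in $\alpha$ hold. Define

$$
\begin{aligned}
G(\alpha)&=\forall i.\Bigl(i\notin\alpha\ \vee\ \exists j.\bigl((i\in aj\wedge p(j))\vee(i\in bj\wedge\bar p(j))\bigr)\Bigr),\\
J_0(x)&=\exists\alpha.(D(\alpha,x)\wedge G(\alpha)),\\
F_n&=\bar\Theta\vee\exists z_1\dots\exists z_n.\bigl(E(0,0,z_1)\wedge E(0,z_1,z_2)\wedge\dots\wedge E(0,z_{n-1},z_n)\wedge J_0(z_n)\bigr).
\end{aligned}
$$

**Lemma 15.** *The sentence $F_n$ has a tree-like sequent proof with cuts of size $2^{O(n)}$. It also has a proof of size $2^{O(n)}$ in $\mathsf{KQ}+\mathsf{ai}{\uparrow}$ with exactly one cut.*

*Proof.* We use the shortening technique of Gentzen and Solovay (see [23]). Call a formula $J$ *inductive* if $J(0)$ and $\forall x.(J(x)\Rightarrow J(sx))$ hold. We reason from $\Theta$.

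The formula $J_0$ is inductive. For $J_0(0)$, take $\alpha=0$. Suppose that $\alpha$ witnesses $J_0(x)$. If $p(x)$ holds, then $\alpha\cup ax$ witnesses $J_0(sx)$. If $\bar p(x)$ holds, then $\alpha\cup bx$ does.

Now define

$$J_{m+1}(y)=\forall x.\bigl(J_m(x)\Rightarrow\exists z.(E(x,y,z)\wedge J_m(z))\bigr).$$

If $J_m$ is inductive, then so is $J_{m+1}$. For $J_{m+1}(0)$, take $z=sx$. To pass from $y$ to $sy$, apply $J_{m+1}(y)$ twice and use the second axiom for $E$. This argument is an instance of one fixed proof, with $J_m$ substituted for a predicate symbol. As $|J_m|=2^{O(m)}$, we get proofs of $J_0(0),\dots,J_n(0)$ of size $2^{O(n)}$.

From $J_n(0)$ and $J_{n-1}(0)$ we obtain $z_1$ with $E(0,0,z_1)$ and $J_{n-1}(z_1)$. From this and $J_{n-2}(0)$ we obtain $z_2$ with $E(0,z_1,z_2)$ and $J_{n-2}(z_2)$. After $n$ rounds we reach $J_0(z_n)$, which proves $F_n$.

Translate this proof into $\mathsf{KQ}+\mathsf{ai}{\uparrow}$ by Lemma 2. Put $X=\bar\Theta\vee\exists x.(p(x)\wedge\bar p(x))$. For each of the four predicate symbols $q$, the sentence $\exists\vec x.(q(\vec x)\wedge\bar q(\vec x))$ is a disjunct of $X$, up to $=$. So every cut is derivable from $\exists$, weakening and $\langle X\rangle$.

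By Lemma 3, $\mathsf{KQ}$ proves $F_n\vee X$ in size $2^{O(n)}$. Contract the two copies of $\bar\Theta$, and remove the last disjunct by the single cut $\exists x.(p(x)\wedge\bar p(x))\to\exists x.\mathsf f=\mathsf f$. ∎

## VIII. Approximate Refutations

Fix $N=\mathrm{tow}(n)$ and an integer $L\ge0$ with

$$N>2^{4L+1}.\tag{6}$$

Let $\Lambda=\{0,\dots,2N-1\}$ be the set of names of the literals $p(j)$ and $\bar p(j)$ with $j<N$. A subset $T\subseteq\Lambda$ is read as a list of literals declared false.

A sparse random subset of $\Lambda$ is very likely to meet any given set of $N$ literals. It is nevertheless unlikely to contain a dual pair. We use this gap to define a notion of refutation under which $F_n$ is refuted and $\mathsf t$ is not.

### A. Closure Operators

An ***up-set*** is a family of subsets of $\Lambda$ closed under supersets. Let $W_0\subseteq\Lambda$ contain each element independently with probability $\delta=2^L/N$. For $0\le\ell\le L$, let $W_\ell$ be the union of $2^\ell$ independent copies of $W_0$, and put $\eta_\ell=2^{-2^{L-\ell}}$. Then $\eta_L=\frac12$, and for $\ell<L$,

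$$\eta_\ell=\eta_{\ell+1}^2\qquad\text{and}\qquad2\eta_\ell\le\eta_{\ell+1}.$$

For an up-set $X$, define

$$\mathrm{cl}_\ell X=\{T\subseteq\Lambda:\ \Pr[T\cup W_\ell\notin X]\le\eta_\ell\}.$$

This is an up-set containing $X$, and it grows with $X$ and with $\ell$. From now on, all levels mentioned are assumed to be at most $L$.

We use Harris's inequality [17]: if the elements of a finite set are chosen independently, and two events $\mathcal A,\mathcal B$ are both preserved under removing elements, then $\Pr[\mathcal A\cap\mathcal B]\ge\Pr[\mathcal A]\Pr[\mathcal B]$.

**Lemma 16.** *For all up-sets $X$ and $Y$:*

1. $\mathrm{cl}_\ell\,\mathrm{cl}_\ell X\subseteq\mathrm{cl}_{\ell+1}X$;
2. $\mathrm{cl}_\ell X\cap\mathrm{cl}_\ell Y\subseteq\mathrm{cl}_{\ell+1}(X\cap Y)$;
3. $Y\cap\mathrm{cl}_\ell X\subseteq\mathrm{cl}_\ell(Y\cap X)$;
4. $\mathrm{cl}_\ell(X\cup Y)\subseteq\mathrm{cl}_{\ell+1}X\cup\mathrm{cl}_{\ell+1}Y$.

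*Proof.* In each case, let $T$ belong to the left-hand side.

(1) Write $W_{\ell+1}=W\cup W'$, with $W,W'$ independent copies of $W_\ell$. Except with probability at most $\eta_\ell$, we have $T\cup W\in\mathrm{cl}_\ell X$. For each such $W$, we have $T\cup W\cup W'\in X$ except with probability at most $\eta_\ell$. The total is at most $2\eta_\ell\le\eta_{\ell+1}$.

(2) By the union bound, $\Pr[T\cup W_\ell\notin X\cap Y]\le2\eta_\ell\le\eta_{\ell+1}$. Passing to $W_{\ell+1}$ can only lower this probability.

(3) Since $T\in Y$, we always have $T\cup W_\ell\in Y$.

(4) By Harris's inequality,

$$\Pr[T\cup W_\ell\notin X]\cdot\Pr[T\cup W_\ell\notin Y]\le\Pr[T\cup W_\ell\notin X\cup Y]\le\eta_{\ell+1}^2.$$

So one of the two factors is at most $\eta_{\ell+1}$, and it remains so for $W_{\ell+1}$. ∎

### B. The Interpretation

For $i\in\mathbb N$ let $X_i=\{T\subseteq\Lambda:i\in T\}$, which is empty if $i\notin\Lambda$. Let

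$$Z=\bigcup_{j<N}(X_{2j}\cap X_{2j+1})$$

be the family of sets containing a dual pair.

We interpret sentences with parameters from $\mathbb N$, evaluating their terms in $\mathcal M$. Put $U(p(j))=X_{2j}$ and $U(\bar p(j))=X_{2j+1}$. For any other literal or unit $A$, put $U(A)=\emptyset$ if $A$ is true in $\mathcal M$, and $U(A)=2^\Lambda$ if it is false.

The up-set $R_\ell(A)$ of ***refutations of $A$ at level $\ell$*** is $\mathrm{cl}_\ell(Z\cup U(A))$ for literals and units. For the other sentences it is defined by

$$
\begin{aligned}
R_\ell(A\vee B)&=R_\ell(A)\cap R_\ell(B), & R_\ell(\exists x.A)&=\bigcap_{c\in\mathbb N}R_\ell(A[x/c]),\\
R_\ell(A\wedge B)&=\mathrm{cl}_\ell\bigl(R_\ell(A)\cup R_\ell(B)\bigr), & R_\ell(\forall x.A)&=\mathrm{cl}_\ell\bigcup_{c\in\mathbb N}R_\ell(A[x/c]).
\end{aligned}
$$

The following facts are immediate by induction on $A$.

- Replacing a closed term by its value does not change $R_\ell(A)$.
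- We have $R_\ell(\mathsf t)\subseteq R_\ell(A)\subseteq R_{\ell+1}(A)$.
- If $A$ does not mention $p$ and is false in $\mathcal M$, then $R_\ell(A)=2^\Lambda$.

**Lemma 17.**

1. $\mathrm{cl}_\ell R_\ell(A)\subseteq R_{\ell+1}(A)$.
2. $R_\ell(A\wedge B)\subseteq R_{\ell+2}(A)\cup R_{\ell+2}(B)$.
3. *If $Y$ is an up-set and $Y\cap R_\ell(A[x/c])\subseteq R_\ell(B)$ for all $c$, then $Y\cap R_\ell(\forall x.A)\subseteq R_{\ell+1}(B)$.*

*Proof.* We prove (1) by induction on $A$. For literals, units, conjunctions and universal sentences, $R_\ell(A)$ is itself a closure, and Lemma 16(1) applies. For disjunctions and existential sentences, the closure of an intersection lies in the intersection of the closures, and the induction hypothesis applies.

For (2), Lemma 16(4) gives

$$R_\ell(A\wedge B)\subseteq\mathrm{cl}_{\ell+1}R_{\ell+1}(A)\cup\mathrm{cl}_{\ell+1}R_{\ell+1}(B).$$

For (3), Lemma 16(3) gives $Y\cap R_\ell(\forall x.A)\subseteq\mathrm{cl}_\ell R_\ell(B)$. In both cases we conclude by (1). ∎

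### C. Approximate Soundness

**Lemma 18.** *If a sentence $A$ has a $\mathsf{KS1}^+$ proof with $m$ steps and $4m\le L$, then $R_0(A)\subseteq R_{4m}(\mathsf t)$.*

*Proof.* Interpret any additional symbols of the proof arbitrarily in $\mathcal M$. We first show that every closed instance $P\to C$ of a rule satisfies

$$R_\ell(C)\subseteq R_{\ell+4}(P).\tag{7}$$

1. For commutativity, associativity of $\vee$, $A\vee\mathsf f=A$, $\exists x.B=B$ and $\mathsf c{\downarrow}$, both sides have the same refutations.

2. For $\mathsf w{\downarrow}$, $\mathsf w{\uparrow}$, $\exists$, $\forall$, $A\wedge\mathsf t\to A$ and $\forall x.B\to B$, the definitions and the facts above give $R_\ell(C)\subseteq R_\ell(P)$.

3. For $\mathsf c{\uparrow}$ and $A\to A\wedge\mathsf t$, apply Lemma 17(2) once. For associativity of $\wedge$, apply it twice: a refutation of either side at level $\ell$ refutes one of the three conjuncts at level $\ell+4$.

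4. For $\mathsf s$, let $T$ refute $(A\wedge B)\vee B'$ at level $\ell$. Then $T$ refutes $B'$, and at level $\ell+2$ it refutes $A$ or $B$. So at that level it refutes $A$ or $B\vee B'$, and hence the premise.

5. For $\exists x.(A\wedge B)=(\exists x.A)\wedge B$, let $T$ refute either side at level $\ell$. By Lemma 17(2), at level $\ell+2$ it either refutes $B$ or refutes every $A[x/c]$. In both cases it refutes both sides at that level.

6. For $\forall x.(A\vee B)\to(\forall x.A)\vee B$, apply Lemma 17(3) with $Y=R_\ell(B)$. For the converse, and for $B\to\forall x.B$, apply it with $Y=2^\Lambda$.

7. For $\mathsf d$, a refutation of the conclusion refutes $\forall x.A$ or $\forall x.B$ at level $\ell+2$. By Lemma 17(3), it refutes $\forall x.(A\wedge B)$ at level $\ell+3$.

8. For $\mathsf{ai}{\downarrow}$ on a literal $A$, we have $U(A)\cap U(\bar A)\subseteq Z$. So Lemma 16(2) gives $R_\ell(A\vee\bar A)\subseteq\mathrm{cl}_{\ell+1}Z=R_{\ell+1}(\mathsf t)$.

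All clauses defining $R_\ell$ are monotone in their arguments and in $\ell$. By induction on the context, (7) therefore extends to all closed instances of steps $S\{P\}\to S\{C\}$. Give the free variables of the proof the value $0$, and apply this to the $m$ steps from bottom to top. ∎

**Lemma 19.** *The empty set belongs to $R_0(F_n)$ but not to $R_L(\mathsf t)$.*

*Proof.* Each element lies in $W_L$ with probability at most $2^L\delta$, independently of the others. So by (6),

$$\Pr[W_L\in Z]\le N(2^L\delta)^2=2^{4L}/N<\tfrac12.$$

As $\eta_L=\frac12$, this shows $\emptyset\notin\mathrm{cl}_LZ=R_L(\mathsf t)$.

Now consider $F_n$. Its disjunct $\bar\Theta$ is false in $\mathcal M$, so every set refutes it. Fix values for $z_1,\dots,z_n$. If one of the $E$-atoms is false, every set refutes the conjunction. Otherwise $z_n=N$, and it suffices to show $\emptyset\in R_0(J_0(N))$.

Fix a value for $\alpha$. If $D(\alpha,N)$ is false, we are again done. Otherwise $\alpha\cap\Lambda$ has at least $N$ elements.

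For each $i\in\alpha\cap\Lambda$, every set in $X_i$ refutes the $i$-th instance of the matrix of $G(\alpha)$. Indeed, $i\notin\alpha$ is false. For each $j$, the conjunction $i\in aj\wedge p(j)$ either has a false first conjunct, or has $i=2j$ and hence $U(p(j))=X_i$. The same reasoning applies to $i\in bj\wedge\bar p(j)$. Therefore

$$R_0(G(\alpha))\supseteq\mathrm{cl}_0\bigcup_{i\in\alpha\cap\Lambda}X_i.$$

The right-hand side contains $\emptyset$, because

$$\Pr[W_0\cap\alpha=\emptyset]\le(1-\delta)^N\le e^{-2^L}\le\eta_0.$$

So $\emptyset$ refutes $D(\alpha,N)\wedge G(\alpha)$ for every $\alpha$, as required. ∎

## IX. Summary and Proofs of the Main Results

*Proof of Theorem 6.* Apply Lemma 13 and then Lemma 14. ∎

*Proof of Theorem 5.* Taking the skeleton of every line of $\Phi$ gives an $\mathsf{SKS}$ proof of $F^\circ$ of size at most $n$. In particular, $F^\circ$ is a tautology with $k$ variables. The two parts of Theorem 4 supply the proofs $\Psi$ to which we apply Theorem 6. ∎

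*Proof of Theorem 7.* Part (1) is Lemma 15. For part (2), suppose that $F_n$ has a $\mathsf{KS1}^+$ proof with $m$ steps, and put $L=4m$. If (6) held, Lemmas 18 and 19 would contradict each other. Hence $\mathrm{tow}(n)\le2^{16m+1}$, that is, $m\ge(\mathrm{tow}(n-1)-1)/16$. ∎

*Proof of Corollary 8.* The sentence $F_n$ has four predicate symbols. By Theorems 7(1) and 5(1), it has a $\mathsf{KS1}^\varepsilon$ proof of size $2^{O(n)}$. Now apply Theorem 7(2). ∎

*Proof of Corollary 9.* Read each $\bar q$ as a new predicate symbol, so that $F_n$ becomes negation-free. Let $\Gamma_0$ consist of the four sentences $\forall\vec x.(q(\vec x)\vee\bar q(\vec x))$, and consider the sequent $\Gamma_0\vdash F_n$.

By Lemma 15, $\mathsf{LK}$ proves in size $2^{O(n)}$ the version of $F_n$ that has $\neg q$ in place of $\bar q$. From $\Gamma_0$ it proves $\forall\vec x.(\neg q(\vec x)\Rightarrow\bar q(\vec x))$. Induction on the structure of $F_n$ then gives an $\mathsf{LK}$ proof of $\Gamma_0\vdash F_n$ of size $2^{O(n)}$.

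For the lower bound, take an $\mathsf{MLK1}$ proof of size $\sigma$, and unfold it into a tree with at most $2^\sigma$ sequents. Translate each sequent $\Gamma\vdash\Pi$ into a $\mathsf{KS1}^+$ derivation $\bigwedge\Gamma\to\bigvee\Pi$, as follows.

- Axioms $A\vdash A$ become empty derivations.
- The structural and propositional rules are simulated by $=,\mathsf s,\mathsf w{\downarrow},\mathsf w{\uparrow},\mathsf c{\downarrow},\mathsf c{\uparrow}$.
- The two quantifier rules with a witness become $\exists$ and $\forall$.
- The right rule for $\forall$ becomes $\bigwedge\Gamma=\forall x.\bigwedge\Gamma\to\forall x.(\bigvee\Pi\vee A)=\bigvee\Pi\vee\forall x.A$. The left rule for $\exists$ is dual.
- A sequent cut needs no $\mathsf{ai}{\uparrow}$. From $B\to C\vee A$ and $A\wedge B'\to C'$ we get $B\wedge B'\to(C\vee A)\wedge B'\to C\vee(A\wedge B')\to C\vee C'$.

Each inference uses the derivations of its premises once and adds $\sigma^{O(1)}$ steps. Since $\bigwedge\Gamma_0$ is provable in a constant number of steps, $F_n$ has a $\mathsf{KS1}^+$ proof with $2^{O(\sigma)}$ steps. Theorem 7(2) gives $\sigma=\Omega(\mathrm{tow}(n-2))$. ∎

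**Remark 20.** The lower bound does not depend on our choice of rules. Let $P\to C$ be any valid rule scheme built without negation from schematic predicate letters, such as medial or a quantifier shift. It has an $\mathsf{MLK1}$ proof, and so by the translation above all its instances are derivable in $\mathsf{KS1}^+$ in a fixed number of steps. Adding finitely many such rules changes only the constant in Theorem 7(2).

**Remark 21.** The construction for Theorem 5 also applies if $\Phi$ itself uses the ε-rules, provided that $*$ is applied inside ε-terms as well. Over a fixed finite set of predicate symbols, the polynomial bound then holds for the number of symbols outside terms. In this measure, $\mathsf{KS1}^\varepsilon$ proofs of sentences $A\Rightarrow B$ and $B\Rightarrow C$ compose to a $\mathsf{KS1}^\varepsilon$ proof of $A\Rightarrow C$ at polynomial cost.

## X. Conclusion

In first-order deep inference, the atomic cut alone accounts for a non-elementary speed-up, and cocontraction and quantifier shifts cannot make up for its absence. Choice can: with two ε-rules, all that remains of cut elimination is a propositional problem with one variable per predicate symbol.

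For the programme of [20], this limits what sharing can achieve. A representation of proofs that translates into $\mathsf{KS1}^+$ at elementary cost cannot have elementary normalisation, whereas $\mathsf{KS1}^\varepsilon$ has polynomial normalisation for a fixed number of predicate symbols. Our results concern size only, and they do not give a canonical or associative composition of combinatorial proofs.

Two questions remain. Is there a syntax-free presentation of $\mathsf{KS1}^\varepsilon$ proofs, in the way that combinatorial proofs present decomposed $\mathsf{KS1}$ proofs? And does Theorem 7 hold for purely existential sentences? Our argument uses the universal quantifier in $G(\alpha)$ in an essential way.
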